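\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}

\title{The packing density of almost all permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The packing density of a permutation $\pi$ of length $k$ is the largest limiting proportion of the $k$-subsets of a long permutation that can be order-isomorphic to $\pi$. Wilf raised the problem of computing it in 1992, and exact answers have been confined to short or highly structured patterns.

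We determine the packing density exactly for all but a vanishing proportion of the patterns of length $k$. It depends only on $k$ and on the number of pairs of adjacent entries with consecutive values. For almost all simple permutations it equals $k!/(k^k-k)$, and for large $k$ this is the minimum over all patterns of length $k$.
\end{abstract}

{\bf MSC classification codes}: 05A05 (primary), 05C35, 05D40 (secondary)

\section{Introduction}

Let $S_k$ be the set of permutations of $[k]$. A \emph{copy} of a pattern $\pi\in S_k$ in a permutation $\sigma$ is a set of $k$ entries of $\sigma$ that appear in the same relative order as the entries of $\pi$.

\begin{definition}
Let $N(\pi,n)$ be the largest number of copies of $\pi\in S_k$ in a permutation of length $n$. The \emph{packing density} of $\pi$ is
$$\pd(\pi)=\lim_{n\to\infty}N(\pi,n)\Big/\binom nk .$$
\end{definition}

The limit exists because the ratio is non-increasing for $n\ge k$. The problem of determining it goes back to a 1992 lecture of Wilf; see~\cite{AAHHS} for the early history, including the evaluation $\pd(132)=2\sqrt3-3$. Price~\cite{Pr}, Albert, Atkinson, Handley, Holton and Stromquist~\cite{AAHHS} and H\"ast\"o~\cite{Ha} solved it for many \emph{layered} patterns, that is, increasing sequences of decreasing runs. However, only $2^{k-1}$ of the $k!$ patterns are layered, and little is known about the others. Flag algebras give bounds for short patterns~\cite{SS}, but the value of $\pd(2413)$ conjectured by Presutti and Stromquist~\cite{PS} has not been confirmed.

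A \emph{block} of $\pi$ is a set of entries whose positions are consecutive and whose values are consecutive. A block of size two is a \emph{bond}, and $\pi$ is \emph{simple} if it has no block of size strictly between $1$ and $k$. A proportion $e^{-2}+o(1)$ of all permutations are simple~\cite{AAK}. The shortest simple permutations of length more than two are $2413$ and its reverse, and we know of no simple permutation of length at least four whose packing density had been determined.

One lower bound holds for every pattern. Replace each entry of $\pi$ by a block of about $n/k$ entries, and do the same inside each block. This gives
\begin{equation}\label{general}
\pd(\pi)\ge\frac{k!}{k^k-k}.
\end{equation}
The same construction was introduced for graphs by Pippenger and Golumbic~\cite{PG}, and in that setting it is known to be optimal in many cases. Fox, Huang and Lee~\cite{FHL} proved this for almost all graphs, and Yuster~\cite{Y} independently obtained closely related results. Mubayi and Razborov~\cite{MR} proved it for every rainbow tournament on at least four vertices. Further examples come from rainbow graphs~\cite{CMM} and from Cayley graphs~\cite{FSW,KW}.

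In these examples any two vertices are distinguished by many others, so a vertex cannot easily change its role in a copy. A random permutation behaves differently. With probability bounded away from zero it has two entries that no third entry distinguishes, and the same is true for two entries distinguished by exactly one other. This affects the answer as well as the proof, and we need the following function.

\begin{definition}\label{alpha}
For $b\ge0$ and $k\ge 2b+3$, let $\alpha(k,b)$ be the supremum of
$$\frac{\prod_{i=1}^{k-2b}x_i\ \prod_{j=1}^b (y_j^2/2)}{1-\sum_{i=1}^{k-2b}x_i^k}$$
over all positive $x_i,y_j$ with $\sum_i x_i+\sum_j y_j=1$.
\end{definition}

This quantity describes the construction above with one change: each bond is replaced by a single monotone run, inside which we do not recurse. The next lemma is proved in the Appendix.

\begin{lemma}\label{alphalemma}
We have
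$$\frac{2^b}{k^k-k+2b}\le\alpha(k,b)\le\frac{2^b}{k^k-k}.$$
In particular $\alpha(k,0)=1/(k^k-k)$. If $b\ge1$ and $r=k-2b$, then
$$\alpha(k,b)=\max_{0<x<1/r}\ \frac{x^r(1-rx)^{2b}}{(2b^2)^b\,(1-rx^k)}.$$
\end{lemma}

We solve Wilf's problem for almost all patterns.

\begin{theorem}\label{almostall}
All but $o(k!)$ permutations $\pi\in S_k$ satisfy $\pd(\pi)=k!\,\alpha(k,b)$, where $b$ is the number of bonds of $\pi$.
\end{theorem}

Thus \eqref{general} is sharp for a positive proportion of all patterns but, in contrast with graphs, not for almost all of them.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[a)] If $\pi\in S_k$ is uniformly random, then $k^k\pd(\pi)/k!$ converges in distribution to $2^\xi$ as $k\to\infty$, where $\xi$ is Poisson with mean $2$.
\item[b)] For all large $k$, the minimum of $\pd(\pi)$ over $S_k$ is $k!/(k^k-k)$. It is attained by a proportion $e^{-2}+o(1)$ of all patterns, including almost all simple ones.
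\item[c)] For almost all simple $\pi\in S_k$ we have $N(\pi,n)\le(n^k-n)/(k^k-k)$ for every $n$, with equality when $n$ is a power of $k$.
\end{enumerate}
\end{corollary}

Our proof requires $k$ to be very large. It says nothing about short patterns such as $2413$, for which \eqref{general} is not sharp~\cite{PS}.

\section{Reduction to weighted permutations}

We identify $\pi$ with the set $P=\{(i,\pi(i)):i\in[k]\}$ in the grid $[k]^2$. We write $p=(p_1,p_2)$ for points and $\|\cdot\|$ for the maximum norm. The \emph{direction} of a pair of points is increasing or decreasing, according to the sign of its slope.

A \emph{host} is a finite set $V$ of points in the plane, no two sharing a coordinate, with positive weights $w(v)$. For $S\subset V$ put $w(S)=\sum_{v\in S}w(v)$. A \emph{copy} is a map $X:P\to V$, $p\mapsto X_p$, that preserves the order in both coordinates. We identify it with its image and write $\C$ for the family of all copies. For a family $\F$ of subsets of $V$ and a set $U\subset V$, put
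$$\wt_U(\F)=\sum_{X\in\F,\ X\supset U}\ \prod_{v\in X\setminus U}w(v).$$
We abbreviate $\wt_{\{v\}}$ to $\wt_v$, and call $\wt(\F)=\wt_\emptyset(\F)$ the \emph{weight} of $\F$. Let $A=A(\pi)$ be the supremum of $\wt(\C)$ over all hosts with $w(V)=k$. By scaling, every host satisfies
\begin{equation}\label{host}
\wt(\C)\le A\,(w(V)/k)^k .
\end{equation}
Giving weight $1$ to each entry of a permutation shows that $N(\pi,n)\le A(n/k)^k$. Conversely, we can replace each point $v$ of a host by a block of about $nw(v)/k$ entries. Hence
\begin{equation}\label{pdA}
\pd(\pi)=k!\,A/k^k .
\end{equation}

Suppose that $\pi$ has $b$ bonds, that they are disjoint, and that $x_i,y_j$ are as in Definition~\ref{alpha}. Replace the $i$th point outside the bonds by a tiny, nearly optimal host of total weight $kx_i$. Replace the $j$th bond by a tiny run of many equally weighted points, with the direction of the bond and total weight $ky_j$. In the limit we obtain $A\ge k^k\prod_ix_i\prod_j(y_j^2/2)+A\sum_ix_i^k$. Therefore
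\begin{equation}\label{lower}
A\ge k^k\alpha(k,b)\ge2^b .
\end{equation}

We now describe the patterns for which we can reverse the first inequality. Put
$$L=\lceil k^{0.8}\rceil,\qquad h=k^{0.42},\qquad d=\lceil k^{0.43}\rceil .$$
A point of $P$ is \emph{isolated} if no other point of $P$ is within distance $d$ of it. Let $T$ be the set of isolated points. A point \emph{separates} $p$ and $q$ if it lies strictly between them in some coordinate. A pair $\{p,q\}\subset P$ is \emph{near} if $\|p-q\|\le25$, and it is a \emph{knight pair} if $|p_1-q_1|+|p_2-q_2|=3$. The coordinate in which the points of a knight pair differ by $2$ is its \emph{long} coordinate, and the other one is \emph{short}. A knight pair is separated by exactly one point of $P$, its \emph{pivot}.

\begin{definition}\label{typical}
The pattern $\pi$ is \emph{typical} if it has the following properties.
\begin{enumerate}
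\item[(P1)] The total number of bonds and knight pairs is at most $\log k$.
\item[(P2)] The near pairs are disjoint. Every point of $P$ that separates a near pair is isolated, and no point of $P$ separates two near pairs.
\item[(P3)] Any $17$ consecutive columns, and any $17$ consecutive rows, contain at least two isolated points.
\item[(P4)] No point of $P$ is a corner of the grid. For $3\le m\le k-2$, no $m$ points of $P$ occupy $m$ consecutive rows and lie within $m+1$ consecutive columns, or vice versa.
\item[(P5)] For every $L\times L$ square $B\subset[k]^2$ and every $u\in\mathbb Z^2$, there are at least $\sqrt k$ points $p\in P\cap B$ for which no $q\in P\setminus\{p\}$ satisfies $\|q-p-u\|\le d$.
\end{enumerate}
\end{definition}

These properties are invariant under the symmetries of the square. By (P4), the only non-empty blocks of a typical pattern are single points, bonds and $P$ itself. It follows that every point lies in pairs of both directions, and that every horizontal or vertical line splitting $P$ into two non-empty sets is crossed by pairs of both directions.

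\begin{lemma}\label{mosttypical}
All but $o(k!)$ patterns in $S_k$ are typical.
\end{lemma}

The proof consists of first moment calculations and is given in the Appendix.

\begin{theorem}\label{main} {\bf (Main Result)}
If $k$ is sufficiently large and $\pi\in S_k$ is typical with $b$ bonds, then $A(\pi)=k^k\alpha(k,b)$.
\end{theorem}

{\bf Proof of Theorem~\ref{almostall} and Corollary~\ref{cor}.} The theorem follows from \eqref{pdA}, Lemma~\ref{mosttypical} and Theorem~\ref{main}. Wolfowitz~\cite{Wo} proved that the number of bonds of a random permutation converges in distribution to a Poisson variable with mean $2$. Together with Lemma~\ref{alphalemma} and \eqref{general}, this gives a) and b); note that a typical pattern is simple exactly when $b=0$.

For c) we argue as in~\cite[Section 3]{MR}. Replace every entry of a permutation with $N(\pi,n)$ copies by a nearly optimal host of weight $k/n$. This gives $A\ge N(\pi,n)(k/n)^k+An^{1-k}$, which is the stated bound when $A=k^k/(k^k-k)$. The construction behind \eqref{general} attains the bound when $n$ is a power of $k$. \qed

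\begin{remark}
The plan of Section~\ref{sec:exact} is that of Mubayi and Razborov~\cite{MR}. They use the extremality of the host to partition it according to the roles that its vertices play. They then divide the copies into monochromatic, good and bad ones, and show that each misaligned pair of vertices destroys more good copies than it creates bad ones.

Two more ingredients are needed for permutations. First, there are no colors from which to read off the roles. We find the roles by applying extremality to exponential reweightings of the host, where~\cite{MR} applies it to subsets. The isolated points then serve as a signature in the sense of~\cite{FHL,FSW}. Second, a knight pair allows interleavings that cost nothing to first order. These require a separate second order estimate, Claim~4 below.
\end{remark}

\section{Proof of asymptotic result}\label{sec:asymptotic}

From now on $k$ is large and $\pi$ is typical with $b$ bonds. The symbol $\eta$ denotes a non-negative quantity, possibly different at each occurrence, which is bounded by a function of $k$ alone that is $O(k^{-C})$ for every $C$. Thus $k\eta$ and $\sqrt\eta$ may both be written as $\eta$. In this section we prove the following.

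\begin{theorem}\label{asymptotic}
$2^b\le A\le(1+\eta)2^b$.
\end{theorem}

Fix $0<\epsilon<e^{-k}$ and a host $V$ with $w(V)=k$ and $Z:=\wt(\C)\ge(1-\epsilon)A$. We may assume that the weights maximize $Z$ on this point set, after discarding points of weight zero. Then all the partial derivatives $\wt_v(\C)$ are equal. Since $\sum_vw(v)\wt_v(\C)=kZ$, we get
\begin{equation}\label{regular}
\wt_v(\C)=Z\qquad\hbox{for all }v\in V .
\end{equation}
As $w(v)\wt_v(\C)\le Z$, every weight is at most $1$.

\begin{lemma}\label{tilt}
Let $U\subset V$ with $|U|\le4$. Then $\wt_U(\C)\le e^4A$. Moreover, let $S\subset V$, $m\ge w(S)$ and $0<\tau\le2m$, and let $\F$ be the family of copies $X$ with $\big||X\cap S|-w(S)\big|\ge\tau$. Then $\wt_U(\F)\le2e^8A\exp(-\tau^2/4m)$.
\end{lemma}

\proof Let $|\lambda|\le1$. Multiply the weights in $S$ by $e^\lambda$, and then reset the weight of each point of $U$ to $1$. The new total weight is at most $k+4+(e^\lambda-1)w(S)$, so \eqref{host} gives
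$$\sum_{X\in\C,\ X\supset U}e^{\lambda|(X\cap S)\setminus U|}\prod_{v\in X\setminus U}w(v)\le A\exp\big(4+(e^\lambda-1)w(S)\big).$$
The case $\lambda=0$ is the first assertion. Since $e^\lambda-1\le\lambda+\lambda^2$, we also have
$$\sum_{X\in\C,\ X\supset U}e^{\lambda(|X\cap S|-w(S))}\prod_{v\in X\setminus U}w(v)\le e^8A\,e^{\lambda^2m}.$$
Now take $\lambda=\pm\tau/2m$. \qed
\medskip

Call a family $\F\subset\C$ \emph{rare} if $\wt_U(\F)\le\eta A$ for every $U$ with $|U|\le4$. We will often use the following observation. If every member of $\F$ contains a member of a family $\mathcal U$, then
\begin{equation}\label{charge}
\wt(\F)\le\wt(\mathcal U)\cdot\max_{U\in\mathcal U}\wt_U(\F).
\end{equation}

\begin{lemma}\label{placed}
There is a partition of $V$ into non-empty sets $V_t$ $(t\in T)$ and a set $V_0$ with the following property. Call a copy $X$ \emph{placed} if $X_t\in V_t$ for all $t\in T$ and $X_p\in V_0$ for all $p\notin T$. Then the copies that are not placed form a rare family.
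\end{lemma}

\proof For $c=1,2$, replace the $c$th coordinate of each $v\in V$ by the total weight of the points whose $c$th coordinate is at most that of $v$. This preserves both orders. Now $V\subset(0,k]^2$, and the weight of every horizontal or vertical strip $(s,s']$ is within $1$ of $s'-s$.

For a copy $X$ and $0\le s\le k$, put $\Delta_c(s)=|\{p:(X_p)_c\le s\}|-s$. Call $X$ \emph{balanced} if $|\Delta_c(s)-\Delta_c(s')|\le h$ for $c=1,2$ whenever $|s-s'|\le10L$. If $X$ is not balanced, then some strip $S$ with integer endpoints and width at most $10L+2$ satisfies $\big||X\cap S|-w(S)\big|\ge h-3$. There are $O(k^2)$ such strips and $h^2/L=\Omega(k^{0.04})$. By Lemma~\ref{tilt} with $m=11L$, the unbalanced copies form a rare family.

Put $D^X(p)=X_p-p$, so that $D^X_c(p)=-\Delta_c((X_p)_c)$. Since $\Delta_c(0)=0$ and $h\lceil k/10L\rceil\le L$, every balanced copy satisfies
\begin{equation}\label{smooth}
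\|D^X(p)\|\le L,\qquad\hbox{and}\qquad |D^X_c(p)-D^X_c(q)|\le h\quad\hbox{if }|p_c-q_c|\le8L .
\end{equation}

Classify the balanced copies by the values $\lfloor(X_p)_c\rfloor$, for all $p$ and $c$ with $p_c\equiv1\pmod L$. There are at most $(k+1)^{2\lceil k/L\rceil}\le\exp(k^{0.21})$ classes, so one of them has weight at least $\frac12A\exp(-k^{0.21})$. Fix a copy $F$ in this class. By \eqref{smooth}, every $X$ in the class has $\|X_p-F_p\|\le2h+1$ for all $p$. Hence the whole class lies in
$$V'=\{v\in V:\|v-F_p\|\le3h\hbox{ for some }p\in P\}.$$
Applying \eqref{host} to $V'$ gives $(w(V')/k)^k\ge\frac12\exp(-k^{0.21})$, so $w(V\setminus V')\le k^{1/4}$. By Lemma~\ref{tilt} with $m=\tau=k^{1/4}$, the copies with at least $2k^{1/4}$ points outside $V'$ form a rare family.

Let $X$ be a balanced copy with fewer than $2k^{1/4}$ points outside $V'$. We claim that
\begin{equation}\label{close}
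\|X_p-F_p\|\le5h\qquad\hbox{for all }p\in P .
\end{equation}
Suppose instead that $u=X_o-F_o=D^X(o)-D^F(o)$ has $\|u\|>5h$ for some $o\in P$. Choose an $L\times L$ square $B\subset[k]^2$ containing $o$. Consider $p\in P\cap B$ with $X_p\in V'$, and take $q\in P$ with $\|X_p-F_q\|\le3h$. By \eqref{smooth} we have $\|p-q\|\le2L+3h$, so both $p$ and $q$ are within $4L$ of $o$. Using \eqref{smooth} again, the vector
$$X_p-F_q=p-q+D^X(p)-D^F(q)$$
is within $2h$ of $p-q+u$. Thus $\|q-p-u\|\le5h$, and in particular $q\ne p$. This holds for all but fewer than $2k^{1/4}$ points $p\in P\cap B$. After rounding $u$ to an integer vector we contradict (P5). This proves \eqref{close}.

Put $R_p=\{v\in V:\|v-F_p\|\le5h\}$. If $R_p$ meets $R_q$, then \eqref{smooth} gives first $\|p-q\|\le2L+10h$ and then $\|p-q\|\le11h\le d$. So for $t\in T$ the set $V_t=R_t$ is disjoint from every other $R_p$. Let $V_0$ be the rest of $V$. Every copy satisfying \eqref{close} is then placed. \qed
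\medskip

By (P2), we can partition $P$ into \emph{groups}, which are the bonds, the knight pairs and the remaining single points. We identify a single point with its group. For groups $g,g'$, write $g<_cg'$ if every point of $g$ precedes every point of $g'$ in coordinate $c$. Pivots are isolated, so they are singleton groups. Hence two distinct groups are comparable in both coordinates, except that a knight pair and its pivot are incomparable in the long coordinate. Say that $t\in T$ \emph{lies between} $g$ and $g'$ if $g<_ct<_cg'$ or $g'<_ct<_cg$ for some $c$.

\begin{lemma}\label{two}
At least two isolated points lie between any two distinct groups $g,g'$ outside $T$.
\end{lemma}

\proof Take $p\in g$ and $q\in g'$. If $\|p-q\|>25$, then at least $17$ consecutive rows or columns lie strictly between $g$ and $g'$, and (P3) applies. Otherwise (P2) shows that $g=\{p\}$ and $g'=\{q\}$, so $|p_1-q_1|+|p_2-q_2|\ge4$. Hence at least two lines of the grid pass strictly between $p$ and $q$. The points of $P$ on these lines are isolated by (P2). They are distinct, because an isolated point cannot separate a near pair in both coordinates. \qed
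\medskip

{\bf Proof of Theorem~\ref{asymptotic}.} The lower bound is \eqref{lower}. For the upper bound, choose $G=(G_t)_{t\in T}$ at random by picking the points $G_t\in V_t$ independently, with probability proportional to weight. For a group $g$ outside $T$, let the \emph{cell} $C_g(G)$ consist of those $v\in V_0$ such that, for all $t\in T$ and $c=1,2$,
$$g<_ct\ \Longrightarrow\ v_c<(G_t)_c\qquad\hbox{and}\qquad t<_cg\ \Longrightarrow\ (G_t)_c<v_c .$$
By Lemma~\ref{two}, the cells are disjoint. We define numbers $n_p(G)$ for $p\in P$ as follows.
\begin{itemize}
\item If $p\in T$, then $n_p(G)=w(V_p)$.
\item If $g$ is a bond or a singleton outside $T$, then $n_p(G)=w(C_g(G))/|g|$ for $p\in g$.
\item If $\{p,q\}$ is a knight pair with pivot $t$, then $G_t$ cuts its cell into two pieces in the long coordinate. We let $n_p(G)$ and $n_q(G)$ be the weights of the corresponding pieces.
\end{itemize}
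These $k$ numbers have sum at most $k$, so their product $\Pi(G)$ is at most $1$.

A placed copy that agrees with $G$ on $T$ maps each group outside $T$ into its cell, and it maps the points of a knight pair into their respective pieces. The choices for a bond $\{p,q\}=g$ have weight at most $w(C_g(G))^2/2=2n_p(G)n_q(G)$. Therefore
\begin{equation}\label{cells}
(1-\epsilon)A\le Z\le 2^b\,\E\,\Pi(G)+\eta A\le2^b+\eta A ,
\end{equation}
and the theorem follows. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:exact}

We keep the host $V$ and the notation of Section~\ref{sec:asymptotic}. We need one elementary fact:
\begin{equation}\label{stable}
\hbox{if }z_1,\dots,z_j\ge0,\quad\sum_iz_i\le j\quad\hbox{and}\quad\prod_iz_i\ge1-\eta,\quad\hbox{then each }z_i=1\pm\eta .
\end{equation}
Indeed, the numbers $z_ie^{1-z_i}$ are at most $1$, and their product is at least $1-\eta$. By \eqref{lower} and \eqref{cells} we have $\E\,\Pi(G)\ge1-\eta$. Hence, with probability at least $1-\eta$, all the numbers $n_p(G)$ are $1\pm\eta$.

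\medskip
{\bf Claim 1.} There is a partition of $V_0$ into sets $V_g$, indexed by the groups outside $T$, such that $\Prob(v\in C_g(G))\ge1-\eta$ for every $v\in V_g$.

\proof Fix $v\in V_0$. A placed copy through $v$ can agree with $G$ on $T$ only if $v$ lies in a cell of $G$. We repeat the count leading to \eqref{cells}, omitting the factor that corresponds to $v$. By \eqref{regular},
$$Z\le2^b\,\E\big[\mathbf 1(v\hbox{ lies in a cell})\,\Pi'(G)\big]+\eta A ,$$
where $\Pi'(G)$ is the product of some $k-1$ of the numbers $n_p(G)$. This product is always at most $e$, and it is at most $1+\eta$ with probability at least $1-\eta$. Hence $v$ lies in a cell with probability at least $1-\eta$.

Let $G'$ be an independent sample, and let $G^t$ be obtained from $G$ by replacing $G_t$ with $G'_t$. Suppose that $v\in C_g(G)\cap C_{g'}(G')$ with $g\ne g'$, and let $t\in T$ lie between $g$ and $g'$. Then $v\notin C_g(G^t)$. For any group $g''\ne g$ outside $T$, Lemma~\ref{two} gives an isolated point other than $t$ between $g$ and $g''$. There $G^t$ agrees with $G$, so $v\notin C_{g''}(G^t)$. Thus $v$ lies in no cell of $G^t$.

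Each $G^t$ has the same distribution as $G$. So the probabilities $q_g=\Prob(v\in C_g(G))$ satisfy $\sum_{g\ne g'}q_gq_{g'}\le k\eta$, as well as $\sum_gq_g\ge1-\eta$. It follows that $\max_gq_g\ge\sum_gq_g^2\ge1-\eta$. We assign $v$ to a group attaining the maximum. \qed
\medskip

We now have a part $V_g$ for every group $g$. A pair $v\in V_g$, $v'\in V_{g'}$ is \emph{misaligned} if $g<_cg'$ and $v_c>v'_c$ for some $c$. Let $\delta$ be the weight of the family of misaligned pairs. Claim~1 implies that
\begin{equation}\label{degree}
\hbox{for each }v\in V_0,\hbox{ the points of }V\setminus V_0\hbox{ misaligned with }v\hbox{ have total weight at most }\eta .
\end{equation}

We divide the copies into three classes. A copy is \emph{good} if it maps every group $g$ into $V_g$. It is \emph{local} if one of the following holds:
\begin{itemize}
\item it lies in a single part $V_g$, where $g$ is not a bond;
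\item for some knight pair $g$ with pivot $t$, it consists of $k-1$ points of $V_t$ and one point of $V_g$, and this point lies between two of the others in the long coordinate of $g$.
\end{itemize}
The remaining copies are \emph{bad}. Good copies are placed and local copies are not. Denoting the weights of the three classes by $Z_{\rm good}$, $Z_{\rm loc}$ and $Z_{\rm bad}$, we have
$$Z=Z_{\rm good}+Z_{\rm loc}+Z_{\rm bad}.$$

We begin with the family $\mathcal B$ of placed bad copies. If $X\in\mathcal B$, then there are distinct groups $g,g'$ outside $T$ and a point $p\in g$ such that $v=X_p\in V_{g'}$. Let $t,t'\in T$ be distinct points between $g$ and $g'$. Then $v$ is misaligned with both $X_t$ and $X_{t'}$. By \eqref{degree}, the triples $\{v,X_t,X_{t'}\}$ that can arise in this way have weight at most $\eta\delta$. So \eqref{charge} and Lemma~\ref{tilt} give
\begin{equation}\label{placedbad}
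\wt(\mathcal B)\le\eta\delta A .
\end{equation}
We also have $\wt_x(\mathcal B)\le\eta A$ for every $x\in V$. To see this, consider a copy in $\mathcal B$ through $x$. If $x=v$, then the copy contains a second point from a fixed set of weight at most $\eta$. If $x\ne v$, then it contains a misaligned pair between $V_0$ and $V\setminus V_0$ that avoids $x$, and such pairs have weight at most $k\eta$ in total. In both cases Lemma~\ref{tilt} applies. Since $\delta\le k^2$, we conclude from \eqref{regular} and Lemma~\ref{placed} that the family $\mathcal G$ of good copies satisfies
\begin{equation}\label{manygood}
Z_{\rm good}\ge(1-\eta)2^b\qquad\hbox{and}\qquad\wt_x(\mathcal G)\ge(1-\eta)2^b\quad\hbox{for all }x\in V .
\end{equation}

To bound $Z_{\rm good}$ from above, we partition $P$ into \emph{units}. A unit is a bond, a knight pair together with its pivot, or a singleton group that is not a pivot. For each unit $a$ we define a family $\Omega_a$, of weight $\omega_a$, and an upper bound $\omega_a^*$ for $\omega_a$.
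\begin{itemize}
\item If $a$ is a singleton, then $\Omega_a$ consists of the points of $V_a$, and $\omega_a^*=w(V_a)$.
\item If $a$ is a bond, then $\Omega_a$ consists of the pairs in $V_a$ with the direction of $a$, and $\omega_a^*=w(V_a)^2/2$.
\item Let $a$ consist of a knight pair $g$ and its pivot $t$. Then $\Omega_a$ consists of the triples formed by a pair in $V_g$ with the direction of $g$ and a point of $V_t$ lying between them in the long coordinate. We put $\omega_a^*=\mu^3$, where $\mu=(w(V_g)+w(V_t))/3$.
\end{itemize}

We need a formula for $\omega_a$ in the last case. Whenever we discuss one knight pair, we assume by symmetry that it is increasing and that its long coordinate is horizontal. Put $W=V_g$ and $n=w(V_t)$. For $v\in W$, let $n\theta(v)$ be the weight of the points of $V_t$ to the left of $v$. For two points $v,v'\in W$, let $\theta_-$ and $\theta_+$ be the smaller and the larger of $\theta(v),\theta(v')$. Define
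$$\ell=\sum_{v\in W}w(v)(1-\theta(v)),\qquad r=\sum_{v\in W}w(v)\theta(v),$$
$$\kappa_1=\sum_{(v,v')\in W^2}w(v)w(v')\,\theta_-(1-\theta_+),\qquad
\kappa_2=\sum_{\{v,v'\}\subset W\ {\rm decreasing}}w(v)w(v')\,(\theta_+-\theta_-),$$
and $\kappa=\kappa_1+\kappa_2$. Pick $u\in V_t$ with probability proportional to weight. The weight of the points of $W$ to the left of $u$ has mean $\ell$ and variance $\kappa_1$. The decreasing pairs in $W$ that have a point on each side of $u$ have expected weight $\kappa_2$. Hence
\begin{equation}\label{omega}
\omega_a=n(\ell r-\kappa),\qquad n+\ell+r=3\mu ,
\end{equation}
and indeed $\omega_a\le\mu^3$.

Put $M=\prod_a\omega_a^*$. Then $M/2^b$ is a product of $k$ numbers with sum $k$: one factor $w(V_a)$ for each singleton unit, two factors $w(V_a)/2$ for each bond, and three factors $\mu$ for each knight pair. So
\begin{equation}\label{M}
(1-\eta)2^b\le Z_{\rm good}\le\prod_a\omega_a\le M\le2^b .
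\end{equation}
By \eqref{stable}, all these factors are $1\pm\eta$. Moreover $\omega_a\ge(1-\eta)\omega_a^*$ for every $a$, so for each knight pair \eqref{omega} and \eqref{stable} give $n,\ell,r=1\pm\eta$ and $\kappa\le\eta$. Write $\rho=(n-\mu)^2+(\ell-\mu)^2+(r-\mu)^2$. Since $n\ell r=\mu^3-\mu\rho/2+(n-\mu)(\ell-\mu)(r-\mu)$, we get
\begin{equation}\label{knightloss}
\omega_a^*-\omega_a\ge\rho/4+\kappa/2 .
\end{equation}
All the errors that follow will be measured against
$$\Lambda=\delta+\sum_a(\omega_a^*-\omega_a).$$

{\bf Claim 2.} $Z_{\rm good}\le M(1-\Lambda/k^5)$.

\proof Let $\delta'$ be the weight of the misaligned pairs whose points belong to the parts of different units. We first show that $\delta\le k\delta'$. Any other misaligned pair consists of $v\in V_g$ and $u\in V_t$, where $g$ is a knight pair with pivot $t$, and it is misaligned in the short coordinate. Since $t$ is isolated, (P3) gives a point $t'\in T$ between $g$ and $t$ in that coordinate. Every point of $V_{t'}$ is misaligned with $v$ or with $u$. The three parts involved have weights $2\pm\eta$, $1\pm\eta$ and $1\pm\eta$, so these pairs $\{v,u\}$ have weight at most $4\delta'$ for each $g$. Now (P1) gives $\delta\le k\delta'$.

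Choose a member of each $\Omega_a$ independently, with probability proportional to weight. Let $x$ be a point in a part of the unit $a$. By \eqref{manygood} and \eqref{M},
$$\tfrac12\,2^b\le\wt_x(\mathcal G)\le\wt_x(\Omega_a)\prod_{a'\ne a}\omega_{a'}\le2^b\wt_x(\Omega_a)/\omega_a .$$
So $x$ is chosen with probability at least $w(x)/2$. The expected number of misaligned pairs among the $k$ chosen points is therefore at least $\delta'/4$, and there is at least one with probability at least $\delta'/2k^2\ge\delta/2k^3$. A good copy contains no misaligned pair, and $\omega_a^*\le3$ for all $a$. Thus
$$Z_{\rm good}\le M\Big(1-\frac\delta{2k^3}\Big)\prod_a\Big(1-\frac{\omega_a^*-\omega_a}3\Big).$$
All the factors after $M$ lie in $[0,1]$, and one of the at most $k+1$ terms of $\Lambda$ is at least $\Lambda/(k+1)$. The claim follows. \qed
\medskip

Next we turn to the bad copies that are not placed. A \emph{defect} is a subset of $V$ of one of the following kinds. In the last two, $g$ is a knight pair with pivot $t$, and ``between'' refers to its long coordinate.
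\begin{enumerate}
\item[(D1)] A misaligned pair.
\item[(D2)] A pair in the part of a bond, whose direction is opposite to that of the bond.
\item[(D3)] A pair in $V_g$ with direction opposite to that of $g$, together with a point of $V_t$ between them.
\item[(D4)] Two points of $V_t$, together with two points of $V_g$ between them.
\end{enumerate}
For a bond $a$, the defects (D2) have weight at most $\omega_a^*-\omega_a$. For a knight pair, the defects (D3) and (D4) have weight at most $n\kappa_2+n^2\kappa_1\le2\kappa$. By \eqref{knightloss}, the family of all defects has weight at most $4\Lambda$.

\medskip
{\bf Claim 3.} A copy that contains no defect is placed or local.

\proof Let $X$ contain no defect and suppose that it is not local. Put $P_g=\{p\in P:X_p\in V_g\}$. As there is no misaligned pair, $g<_cg'$ implies that every point of $P_g$ precedes every point of $P_{g'}$ in coordinate $c$. Also $P_g\ne P$ for all $g$: if $g$ is a bond this follows from (D2), and otherwise it holds because $X$ is not local.

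If $g$ is neither a knight pair nor a pivot, then $P_g$ is a block. So it is a bond or has at most one point.

Let $g$ be a knight pair with pivot $t$, and write $Q=P_g$ and $S=P_t$. Each of $Q$ and $S$ occupies consecutive rows, and $Q\cup S$ occupies consecutive columns. If one of them is empty, then the other is a block. Otherwise split $Q$ into the sets $Q_-,Q_0,Q_+$ of points that lie to the left of $S$, between two points of $S$, and to the right of $S$. By (D4) we have $|Q_0|\le1$. By (D3), two points from different ones among these three sets form an increasing pair. Hence $Q_-$ and $Q_+$ are blocks, and $|Q|\le5$.

The set $S$ lies within $|S|+1$ consecutive columns, so (P4) gives $|S|\le2$ or $|S|=k-1$. In the second case $S$ is not a block, so $Q=Q_0$ and $X$ is local, which we excluded. Thus $S$ is a bond, is a knight pair, or has at most one point.

We have shown that $|P_g|\le5$ for all $g$. By (P1), at most $2\log k$ of these sets have more than one point. Let $p\in P_g$ and $q\in g$, and fix a coordinate $c$. The points $p'$ with $p'_c\le p_c$ lie in sets $P_{g'}$ for which $g<_cg'$ fails, and there are at most $q_c+1$ such groups $g'$. So $p_c\le q_c+1+8\log k$. The symmetric argument gives $p_c\ge q_c-1-8\log k$. Hence $\|p-q\|\le d$, and $p=q$ whenever one of the two is isolated. This says that $X$ is placed. \qed
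\medskip

The copies that are not placed form a rare family. Combining this with Claim~3, \eqref{charge} and \eqref{placedbad}, we obtain
\begin{equation}\label{bad}
Z_{\rm bad}\le\eta\Lambda A .
\end{equation}

It remains to bound $Z_{\rm loc}$. For a singleton unit $a$, the copies inside $V_a$ have weight at most $A(w(V_a)/k)^k$, by \eqref{host}. For a knight pair there is a difficulty. Points of $W$ lying horizontally among the points of $V_t$ create local copies whose weight is linear in their own, while their cost $\kappa_1$ is only quadratic. We show that these points lose as many local copies inside $W$ as they gain.

\medskip
{\bf Claim 4.} Let $a$ be a unit consisting of a knight pair $g$ and its pivot $t$. The local copies in $V_g\cup V_t$ have weight at most $3A(\mu/k)^k+\eta A(\omega_a^*-\omega_a)$.

\proof We use the notation of \eqref{omega}. We have $\theta_+(1-\theta_-)=\theta_-(1-\theta_+)+(\theta_+-\theta_-)$, and $\theta_-(1-\theta_+)\ge\theta_-\theta_+(1-\theta_-)(1-\theta_+)$. Therefore
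\begin{equation}\label{kappa}
\sum_{\{v,v'\}\subset W\ {\rm decreasing}}w(v)w(v')\,\theta_+(1-\theta_-)\le\kappa
\qquad\hbox{and}\qquad\sum_{v\in W}w(v)\theta(v)(1-\theta(v))\le\sqrt\kappa .
\end{equation}
Put $s=k^{-3}$. Split $W$, from left to right, into
$$W_0=\{v:\theta(v)<s\},\qquad I=\{v:s\le\theta(v)\le1-s\},\qquad W_1=\{v:\theta(v)>1-s\}.$$
Let $m_0=w(W_0)$, $m_1=w(W_1)$ and $m_2=w(V_t\cup I)$; these three numbers have mean $\mu$. For every $v\in W$, the indicator of $W_0$ differs from $1-\theta(v)$ by at most $\theta(v)(1-\theta(v))/s$. The same bound holds for the indicator of $W_1$ and $\theta(v)$. By \eqref{kappa},
$$|m_0-\ell|\le\sqrt\kappa/s,\qquad|m_1-r|\le\sqrt\kappa/s,\qquad|m_2-n|\le2\sqrt\kappa/s .$$
So each $m_i$ is $1\pm\eta$, and $\sum_i(m_i-\mu)^2\le2\rho+12k^6\kappa$. Taylor's formula gives
\begin{equation}\label{taylor}
m_0^k+m_1^k+m_2^k\le3\mu^k+k^2(2\rho+12k^6\kappa).
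\end{equation}

Every local copy in $W\cup V_t$ is of at least one of the following types.
\begin{enumerate}
\item[(i)] It lies in $V_t\cup I$.
\item[(ii)] It lies in $W$ and meets at least two of $W_0,I,W_1$.
\item[(iii)] It lies in $W_0$, or it consists of one point $v\in W_0$ and $k-1$ points of $V_t$, at least one of which is to the left of $v$.
\item[(iv)] As in (iii), with $W_1$ for $W_0$ and right for left.
\end{enumerate}
The copies of type (i) have weight at most $A(m_2/k)^k$, by \eqref{host}.

A copy of type (ii) is split by a vertical line that runs between two of the three sets, and this line is crossed by a decreasing pair of the copy. Such a pair has $\theta_+\ge s$ and $1-\theta_-\ge s$. By \eqref{kappa}, all such pairs together have weight at most $\kappa/s^2$. Local copies are not placed, so \eqref{charge} bounds the weight of type (ii) by $\eta\kappa A$.

For type (iii), let $H$ be the set of those $v\in W_0$ for which the points of $W_0$ forming a decreasing pair with $v$ have total weight at most $s$. By \eqref{kappa},
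$$s(1-s)\sum_{v\in W_0\setminus H}w(v)\theta(v)\le2\kappa .$$
So the pairs $\{u,v\}$ with $v\in W_0\setminus H$ and $u\in V_t$ to the left of $v$ have weight $O(\kappa/s)$. The local copies containing one of them have weight at most $\eta\kappa A$. The copies inside $W_0\setminus H$ have weight at most
$$Ak^{-k}\big(m_0-w(H)\big)^k\le Ak^{-k}\big(m_0^k-w(H)m_0^{k-1}\big)\le Ak^{-k}\big(m_0^k-w(H)/2\big).$$

Every other copy of type (iii) contains a point $v\in H$. If the copy lies in $W_0$, then it contains a point $u\in W_0$ forming a decreasing pair with $v$. If not, then it contains a point $u\in V_t$ to the left of $v$. For a given $v$, the possible points $u$ have total weight at most $s+ns\le3s$. Once $v$ and $u$ are given, the other $k-2$ points lie in $W_0$ or in $V_t$, respectively, and each of these sets has weight $1\pm\eta$. Apply \eqref{host} to that set together with $u$ and $v$, giving weight $1/k$ to each of $u,v$. It shows that the choices for the other $k-2$ points have weight at most $k^2A((1+3/k)/k)^k\le e^3k^2Ak^{-k}$. These copies therefore have weight at most
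$$3e^3sk^2\,Ak^{-k}w(H)\le Ak^{-k}w(H)/2 .$$
Altogether, type (iii) has weight at most $A(m_0/k)^k+\eta\kappa A$. In the same way, type (iv) has weight at most $A(m_1/k)^k+\eta\kappa A$.

We add up the four types and use \eqref{taylor}. The total is at most $3A(\mu/k)^k+\eta A(\rho+\kappa)$, and \eqref{knightloss} finishes the proof. \qed
\medskip

We can now combine the three estimates. Let $x_1,\dots,x_{k-2b}$ consist of the number $w(V_a)/k$ for each singleton unit $a$, and of three numbers $\mu/k$ for each knight pair. Let $y_1,\dots,y_b$ be the numbers $w(V_a)/k$ for the bonds $a$. These numbers are positive and add up to $1$. Put $\Sigma=\sum_ix_i^k$, and note that $\Sigma\le1/2$. By Definition~\ref{alpha},
$$M=k^k\prod_ix_i\prod_j(y_j^2/2)\le k^k\alpha(k,b)(1-\Sigma).$$
Claim~4 gives $Z_{\rm loc}\le A\Sigma+\eta\Lambda A$. Together with Claim~2 and \eqref{bad}, this yields
$$Z\le M+A\Sigma-\Lambda\big(M/k^5-\eta A\big).$$
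By \eqref{M} and Theorem~\ref{asymptotic} we have $M\ge A/2$, so the last bracket is positive for large $k$. Hence
$$(1-\epsilon)A\le Z\le k^k\alpha(k,b)(1-\Sigma)+A\Sigma ,$$
which implies $A\le k^k\alpha(k,b)+2\epsilon A$. None of our bounds on $\eta$ depends on $\epsilon$, so we may let $\epsilon\to0$ with $k$ fixed. In view of \eqref{lower}, this proves Theorem~\ref{main}. \qed

\section{Appendix}

It remains to prove Lemmas~\ref{alphalemma} and~\ref{mosttypical}.

\subsection{Proof of Lemma~\ref{alphalemma}}

For the lower bound take $x_i=1/k$ and $y_j=2/k$. For the upper bound we use an inequality from~\cite[Section 3]{MR}: if $z_1,\dots,z_k\ge0$ have sum $1$, then
$$(k^k-k)\prod_iz_i+\sum_iz_i^k\le1 .$$
It follows by expanding $(\sum_iz_i)^k$ and applying the inequality of arithmetic and geometric means to the $k^k-k$ terms that are not pure powers. Let the $z_i$ consist of the numbers $x_i$ and two copies of each $y_j/2$. The numerator in Definition~\ref{alpha} is then $2^b\prod_iz_i$, and the denominator is at least $1-\sum_iz_i^k$. This gives the upper bound.

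The ratio in Definition~\ref{alpha} tends to zero at the boundary of the simplex. Near $x_i=1$ this is because the numerator is at most $(1-x_i)^{k-1}$ and the denominator is at least $1-x_i$. So the supremum $\alpha=\alpha(k,b)$ is attained, and at a maximum the $y_j$ are clearly equal. The same point maximizes
$$\Phi=\prod_ix_i\prod_j(y_j^2/2)+\alpha\sum_ix_i^k$$
on the closed simplex, with value $\alpha$.

Suppose that $x_1\ne x_2$ at this point, and fix $x_1+x_2$ and all the other variables. Then $\Phi$ is a polynomial in $\zeta=(x_1-x_2)^2$ whose coefficients of degree at least two are non-negative. So it is convex on $[0,(x_1+x_2)^2]$. It has an interior maximum and is therefore constant. But at the right endpoint $\Phi=\alpha\sum_ix_i^k<\alpha$, a contradiction. Hence all the $x_i$ are equal, and the formula follows. \qed

\subsection{Proof of Lemma~\ref{mosttypical}}

Let $\pi\in S_k$ be uniformly random. Any $m$ given positions of the grid all belong to $P$ with probability at most $(k-m)!/k!\le(e/k)^m$. Note also that $d^2/k=O(k^{-0.14})$.

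\medskip
(P1). The expected number of bonds and knight pairs is $O(1)$, so Markov's inequality applies.

\medskip
(P2). There are $O(k^2)$ positions for a near pair, so the expected number of intersecting near pairs is $O(1/k)$. A point that separates a given near pair has $O(k)$ possible positions, and only $O(d)$ if it is within distance $d$ of the pair. Hence the expected number of near pairs with a non-isolated separating point is
$$O(k^2\cdot d/k^3)+O(k^2\cdot k\cdot d^2/k^4)=o(1).$$
The expected number of isolated points separating two disjoint near pairs is $O(k^2\cdot k\cdot k/k^5)=o(1)$.

\medskip
(P3). Suppose that $17$ given consecutive columns contain $16$ non-isolated points. Join each of them to a point of $P$ within distance $d$, and take a spanning forest of the resulting graph. It has at most $32$ vertices and at least $8$ edges, and each of its trees can be rooted in the given columns. There are $O(1)$ possible shapes for the forest. In the expected number of forests of a given shape, each root contributes a factor $O(1)$ and each other vertex a factor $O(d^2/k)$. So the probability of this event is $O(k^{-1.12})$. There are fewer than $2k$ windows of rows or columns to consider.

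\medskip
(P4). A corner belongs to $P$ with probability at most $4/k$. The expected number of forbidden sets of $m$ points, summed over $m$, is at most
$$2\sum_{m=3}^{k-2}(k-m+1)(k-m)(m+1)\Big/\binom km=O(1/k).$$

(P5). The variable $|P\cap B|$ is hypergeometric with mean $L^2/k\ge k^{0.6}$. By the Chernoff bound, with probability $1-o(1)$ it is at least $k^{0.6}/2$ for every $B$. Also, with probability $1-O(k^2(d^2/k)^{15})=1-o(1)$, no square of side $2d+1$ contains $15$ points of $P$.

Fix $B$ and $u$; only $O(k^4)$ choices are relevant. Call an ordered pair $(p,q)$ of distinct points of $P$ a \emph{match} if $p\in B$ and $\|q-p-u\|\le d$. Let $j=\lceil\sqrt k\rceil$. The expected number of families of $j$ disjoint matches is at most
$$\frac{\big(L^2(2d+1)^2\big)^j}{j!}\Big(\frac ek\Big)^{2j}\le\Big(\frac{e^3L^2(2d+1)^2}{jk^2}\Big)^j=\big(O(k^{-0.04})\big)^j .$$
So with probability $1-o(1)$ there is no such family for any $B$ and $u$. A maximal family of disjoint matches then covers fewer than $2j$ points, and each point lies in at most $28$ matches. Hence there are at most $56j$ matches, and at least $k^{0.6}/2-56j\ge\sqrt k$ points of $P\cap B$ are not the first point of any match. \qed

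\begin{thebibliography}{99}

\bibitem{AAHHS} M. H. Albert, M. D. Atkinson, C. C. Handley, D. A. Holton and W. Stromquist, On packing densities of permutations, Electron. J. Combin. 9 (2002), R5.

\bibitem{AAK} M. H. Albert, M. D. Atkinson and M. Klazar, The enumeration of simple permutations, J. Integer Seq. 6 (2003), Article 03.4.4.

\bibitem{CMM} E. Cairncross, C. Mizgerd and D. Mubayi, Inducibility of rainbow graphs, preprint (2024).

\bibitem{FHL} J. Fox, H. Huang and C. Lee, A solution to the inducibility problem for almost all graphs, manuscript.

\bibitem{FSW} J. Fox, L. Sauermann and F. Wei, On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices, arXiv:1904.07682.

\bibitem{Ha} P. A. H\"ast\"o, The packing density of other layered permutations, Electron. J. Combin. 9(2) (2002), R1.

\bibitem{KW} A. Kiem and F. Wei, Explicit fractalizers: prime-order Paley graphs and other Cayley graphs, arXiv:2609.33526.

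\bibitem{MR} D. Mubayi and A. Razborov, Polynomial to exponential transition in Ramsey theory, Proc. London Math. Soc. 122 (2021), 69--92.

\bibitem{PG} N. Pippenger and M. C. Golumbic, The inducibility of graphs, J. Combin. Theory Ser. B 19 (1975), 189--203.

\bibitem{PS} C. B. Presutti and W. Stromquist, Packing rates of measures and a conjecture for the packing density of 2413, in: Permutation Patterns, London Math. Soc. Lecture Note Ser. 376, Cambridge University Press, 2010, 287--316.

\bibitem{Pr} A. Price, Packing densities of layered patterns, Ph.D. thesis, University of Pennsylvania, 1997.

\bibitem{SS} J. Slia\v can and W. Stromquist, Improving bounds on packing densities of 4-point permutations, Discrete Math. Theor. Comput. Sci. 19(2) (2018).

\bibitem{Wo} J. Wolfowitz, Note on runs of consecutive elements, Ann. Math. Statist. 15 (1944), 97--98.

\bibitem{Y} R. Yuster, On the exact maximum induced density of almost all graphs and their inducibility, J. Combin. Theory Ser. B 136 (2019), 81--109.

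\end{thebibliography}

\end{document}
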